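\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
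\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\OpP}{\mathcal{O}^{\mathrm{perf}}_{\Delta}}
\newcommand{\rts}{{1/p^\infty}}

\title{Perfect-Prismatic $F$-Crystals and $p$-adic Shtukas\\ via Laurent Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of G\"uthge's equivalence between perfect-prismatic $F$-crystals and families of $p$-adic shtukas. The base may be any ring that is complete for a finitely generated ideal containing $p$. The equivalence is exact, holds before Frobenius is added, and allows any flat affine group scheme of finite type over $\ZZ_p$. The proof rests on one observation: if a section of a bundle is expanded as a Laurent series in a variable pseudouniformizer, then its coefficients are global sections.
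\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof of a theorem of G\"uthge \cite{Gut}, whose basic case reads as follows.

\begin{theorem}[see Theorem~\ref{thm:F}]
For an integral perfectoid ring $R^+$, pullback is an exact tensor equivalence from Breuil--Kisin--Fargues modules on $R^+$ to shtukas with fixed leg on $\Spd(R^+)$.
\end{theorem}

A shtuka on $\Spd(R^+)$ involves a vector bundle on a non-quasi-compact adic space $\cY_S$ for every affinoid perfectoid $S$ over $\Spd(R^+)$. The theorem says that all these bundles come from a single module over $\Ainf(R^+)$. Before giving the full statement, we recall the elementary argument on which our proof is modelled.

\subsection*{Equivariant modules are graded: the guiding example}

Let $M$ be a finite projective $A[t^{\pm1}]$-module with a descent datum relative to $A$. Thus the two base changes of $M$ to $A[t^{\pm1},s^{\pm1}]$ are identified. Take $m\in M$, base change it along $t\mapsto s$, and use the identification to write the result as $\sum_k m_ks^k$ with $m_k\in M$. The cocycle condition says that each $m_k$ is invariant, and setting $s=t$ gives $m=\sum_k m_kt^k$. So invariants generate $M$. Moreover $m\mapsto m_0$ is a functorial projection onto the invariants, so surjections of descent data split. Hence $M$ is cut out of a trivial descent datum by an idempotent matrix with entries in $A$.

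We will run this argument with a pseudouniformizer in the role of $t$.

\subsection*{Shtukas and crystals: the statement and earlier work}

Forgetting Frobenius turns perfect-prismatic $F$-crystals into \emph{$\OpP$-bundles}, and shtukas into \emph{integral $\cY$-bundles}. These notions are recalled in Definitions~\ref{def:O}, \ref{def:Y} and~\ref{def:F}. We prove the following statement, which comprises Theorems~4.8 and~5.13 and Corollaries~5.4 and~5.17 of \cite{Gut}.

\begin{theorem}\label{thm:intro}
Let $R^+$ be a ring that is complete for the $I$-adic topology, where $I$ is a finitely generated ideal containing $p$. Pullback defines exact tensor equivalences
\begin{align*}
\{\OpP\text{-bundles on }R^+\}&\longrightarrow\{\text{integral }\cY\text{-bundles on }\Spd(R^+)\},\\
\{\text{perfect-prismatic }F\text{-crystals on }R^+\}&\longrightarrow\{\text{shtukas with fixed leg on }\Spd(R^+)\}.
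\end{align*}
For every flat affine group scheme $\cG$ of finite type over $\ZZ_p$, both induce equivalences between the groupoids of objects with $\cG$-structure.
\end{theorem}

Several related comparisons are known.
\begin{enumerate}
\item Ansch\"utz \cite{Ans} identified vector bundles on the absolute Fargues--Fontaine curve over an algebraically closed field with isocrystals.
\item Pappas and Rapoport \cite[\S2.3]{PR} used Sen theory to obtain comparisons over perfect rings and over rings of integers of perfectoid fields.
\item Gleason, Ivanov and Zillinger \cite{GIZ} treated bundles away from $p=0$, and shtukas, over discrete perfect rings.
\item Kim \cite{Kim} showed that vector bundles on $\Spd(A)$ come from $\Spec(A)$ when $A$ is a discrete perfect ring. The proof goes through a theory of Novikov isocrystals and a reduction to fields.
\end{enumerate}
The only proof of Theorem~\ref{thm:intro} that we know of is G\"uthge's. It uses arc-descent and v-descent to reduce to products of valuation rings, and then distinguishes two cases. The discrete case needs an extension of Kim's theorem to Witt vectors and convergence estimates. The analytic case needs Sen theory, a Hartogs-type statement, and the theorem of Kedlaya and Gleason on extending bundles over $p=[\varpi]=0$. The proof below uses none of these and has no case distinction.

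\subsection*{Proof strategy}

A formal argument and tilting reduce the problem to a perfect ring $A$ with a finitely generated ideal of definition $J$. We evaluate a $\cY$-bundle on \emph{charts}. These are the affinoids $\{|p|\le|[\varpi]|\neq0\}\subset\cY_S$, where $\varpi$ is a pseudouniformizer dividing all elements of $J$. Adjoining such a pseudouniformizer $t$ to $A$ produces one particular chart $u$. Every chart $c$ maps to $u$, since $t$ can be sent to any pseudouniformizer $s$ dividing $\varpi$.

Now let $s$ vary in an annulus over $c$. A section $m$ on $u$ becomes a Laurent series in $[s]$ whose coefficients are sections on $c$. They do not depend on the annulus, so as $c$ varies they form global sections $\gamma_k(m)$. Setting $s=t$ gives
\[
m=\sum_{k\in\ZZ[1/p]}\gamma_k(m)\,[t^k].
\]
This is Proposition~\ref{prop:key}. From there one concludes as in the guiding example.

Most ingredients have precedents. Covering $\Spd(A)$ by adjoining a pseudouniformizer is standard, and for principal $J$ the base of $u$ is one of the affinoids used in \cite[Lemma~3.3 and \S4.6]{Gut}. Effectivity of descent along a ring map with a linear retraction is classical; see \cite[Tag~08WE]{Stacks}. Closest to our method is \cite[\S\S2.2, 3.1]{Kim}, where the linear splitting of $A\to A((t))$ is used to descend projectivity, and coefficients are isolated by iterating $t\mapsto t^\lambda$. Laurent expansions on $\cY$ over a perfectoid torus are also familiar, for example from \cite[\S1.2]{ALM}. Remarks~\ref{rem:exO} and~\ref{rem:exY} and the passage to $\cG$- and Frobenius structures follow \cite{Gut}. What is new is to read off global sections directly from the expansion on annuli, and to see that this alone gives the whole theorem.

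\subsection*{Structure of the paper}

Section~\ref{sec:sch} recalls the schematic objects. Section~\ref{sec:adic} recalls the adic ones and describes the functions on $u$ and on annuli. Section~\ref{sec:eq} proves the equivalence for bundles, and Section~\ref{sec:GF} adds the group and Frobenius.

\subsection*{Notation and conventions}

Throughout, $R^+$ and $I$ are as in Theorem~\ref{thm:intro}, and ``complete'' includes ``separated''. The letter $S$ denotes an affinoid perfectoid space $\Spa(B,B^+)$ of characteristic $p$, and divisibility refers to $B^+$. If $b\in B$ is topologically nilpotent and $\varpi$ is a pseudouniformizer, then $\varpi^{1/p^n}\mid b$ for $n\gg0$.

A map $S\to\Spd(R^+)$ is an untilt $(B^\sharp,B^{\sharp+})$ together with a continuous map $R^+\to B^{\sharp+}$. For an $\FF_p$-algebra it is simply a continuous map to $B^+$. A \emph{compatible family} is a family of objects with base change isomorphisms satisfying the cocycle condition. An \emph{exact} equivalence preserves and reflects short exact sequences. A finite projective module over a complete Tate ring is topologized as a direct summand of a finite free module.

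We use the following foundational facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $T$ be integral perfectoid. The kernel of $\theta\colon\Ainf(T)=W(T^\flat)\twoheadrightarrow T$ is generated by a non-zero divisor $d=[a]+pv$ with $v$ a unit, and $\Ainf(T)$ is $d$-adically complete. For a map $T\to T'$ of such rings, $d$ also generates the kernel for $T'$. See \cite[\S3.2]{BMS}.
\item\label{F2} A perfect complete Tate $\FF_p$-algebra is perfectoid. Untilts of $S$ correspond to the ideals of $W(B^+)$ generated by an element $\xi=[b]+pv$ with $b$ topologically nilpotent and $v$ a unit. Here $B^{\sharp+}=W(B^+)/\xi$, and this ring is integral perfectoid with tilt $B^+$. See \cite[Proposition~6.1.6, Theorem~6.2.11]{SW} and \cite[Lemma~3.20]{BMS}.
\item\label{F3} The space $\cY_S=\Spa(W(B^+))\setminus V([\varpi])$, also written $\cY_{[0,\infty)}(B,B^+)$, is an analytic adic space with diamond $S\times\Spd(\ZZ_p)$. Its rational subsets $\{|p|\le|[\varpi]|\ne0\}$ are sheafy. Each $\xi$ as in \ref{F2} defines a Cartier divisor on $\cY_S$. See \cite[Propositions~11.2.1, 11.3.1]{SW}.
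\item\label{F4} On a sheafy Tate affinoid, vector bundles are equivalent to finite projective modules and have no higher cohomology. See \cite[Theorem~2.7.7]{KL}.
\item\label{F5} Let $\fa$ be a finitely generated ideal. Completeness for an ideal containing $\fa$ implies $\fa$-adic completeness. Derived $\fa$-complete modules include the complete ones and are closed under extensions and limits. A reduced ring that is derived $\fa$-complete is $\fa$-adically complete. See \cite[Tags~090T, 091N, 0G3I]{Stacks}.
\end{enumerate}

\section{The schematic side}\label{sec:sch}

Let $\cP$ be the category of $I$-complete integral perfectoid $R^+$-algebras, each with its $I$-adic topology. The opposite of $\cP$ underlies the perfect-prismatic site of $R^+$.

\subsection{Tilting the ideal of definition}

\begin{lemma}\label{lem:tilt}
Let $T\in\cP$ and put $\fa=\theta^{-1}(IT)\subset W(T^\flat)$.
\begin{enumerate}[(1)]
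\item The ideal $\fa$ is the preimage of a finitely generated ideal $J\subset T^\flat$, and $W(T^\flat)$ is $\fa$-adically complete.
\item If $T^\flat$ carries the $J$-adic topology, then tilting identifies $\Spd(T)$ with $\Spd(T^\flat)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $\fa$ contains $p$ and is generated by $d$ and lifts of generators of $I$. This gives $J$. The module $W(T^\flat)/d^n$ is an iterated extension of copies of $T$, so it is derived $\fa$-complete. Hence so is the limit $W(T^\flat)$. This ring is reduced, being $p$-torsion free, $p$-adically separated and reduced modulo $p$. Apply \ref{F5}.

(2) A map $T\to B^{\sharp+}$ tilts to a map $T^\flat\to B^+$, and $B^{\sharp+}=W(B^+)/d$ by \ref{F1}. Conversely, let $T^\flat\to B^+$ be continuous. In $d=[a]+pv$ we have $a\in J$, so by \ref{F2} the image of $d$ defines an untilt, which receives a map from $T=W(T^\flat)/d$. The two constructions are mutually inverse. They match the continuity conditions, because $T/IT=T^\flat/J$, and $B^{\sharp+}$ and $B^+$ have the same quotient by their topologically nilpotent elements.
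\end{proof}

\subsection{Bundles on the perfect-prismatic site}

We take description (2) of \cite[Definition + Proposition~2.6]{Gut} as the definition.

\begin{definition}\label{def:O}
An \emph{$\OpP$-bundle} on $R^+$ is a compatible family of finite projective $\Ainf(T)$-modules $M_T$, for $T\in\cP$. A complex of such bundles is \emph{short exact} if it is so for every $T$.
\end{definition}

If $R^+$ is integral perfectoid, then it is initial in $\cP$, and an $\OpP$-bundle is just a finite projective $\Ainf(R^+)$-module.

\begin{remark}\label{rem:exO}
In \cite{Gut}, exactness means exactness of sheaves for the flat or the $I$-complete arc topology. This is the same notion. Kernels of sheaves are computed objectwise, so we only need to see that a surjection of sheaves $M\to M'$ is surjective on each $T$. The cokernel $Q$ of $M_T\to M'_T$ is finitely generated, so it vanishes after base change along some cover $T\to T'$. By Lemma~\ref{lem:tilt}, each closed point of $\Spec\Ainf(T)$ lies in $\Spec(T/IT)$. Such a point, with residue field $\kappa$, lifts to $T'$. This is clear for flat covers, and for arc covers one applies the lifting property to $T\to\kappa\to\kappa[[x]]$. Thus $Q\otimes\kappa=0$ at all closed points, and $Q=0$.
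\end{remark}

\section{The adic side}\label{sec:adic}

\subsection{\texorpdfstring{$\cY$-bundles}{Y-bundles}}

Here we use description (1) of \cite[Definition~3.8]{Gut}.

\begin{definition}\label{def:Y}
An \emph{integral $\cY$-bundle}, or just \emph{$\cY$-bundle}, on a v-sheaf $\cX$ is a compatible family $\cE$ of vector bundles $\cE_S$ on $\cY_S$, for all $S\to\cX$. A complex of $\cY$-bundles is \emph{short exact} if it is so for every $S$. We write $\cO$ for the trivial $\cY$-bundle of rank one and $H^0(\cE)=\Hom(\cO,\cE)$.
\end{definition}

Tensor products and internal Homs are formed on each $\cY_S$.

\begin{remark}\label{rem:exY}
In \cite{Gut}, exactness is only required on some v-cover of $\cX$. Again this is the same notion. Under that condition, each $S\to\cX$ has a v-cover $S'\to S$ on which the complex is exact. The map $\cY_{S'}\to\cY_S$ is surjective on points, since it is surjective on diamonds by \ref{F3}; see \cite[Lemma~15.6]{Sch}. By Nakayama's lemma, short exactness of a complex of vector bundles can be tested on residue fields, and this test is insensitive to field extensions.
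\end{remark}

\subsection{Charts}\label{sec:charts}

From here to the end of Subsection~\ref{sec:perfect}, let $A$ be a perfect $\FF_p$-algebra with the $J$-adic topology, where $J=(a_1,\dots,a_r)$ and $r\ge1$. The case $J=0$ is allowed. We assume that $W(A)$ is complete for the ideal $\fa=(p,[a_1],\dots,[a_r])$, which is the preimage of $J$. All $\cY$-bundles are on $\Spd(A)$.

\begin{definition}
A \emph{chart} is a pair $c=(S,\varpi)$, where $S$ lies over $\Spd(A)$ and $\varpi$ is a pseudouniformizer with $JB^+\subset\varpi B^+$. A \emph{morphism} $(S',\varpi')\to(S,\varpi)$ is a map $f\colon S'\to S$ over $\Spd(A)$ such that $f^*\varpi\mid\varpi'$. We put
\[
V_c=\{|p|\le|[\varpi]|\neq0\}\subset\cY_S,\qquad D_c=\cO_{\cY_S}(V_c),\qquad \cE(c)=\cE_S(V_c).
\]
\end{definition}

The ring $D_c$ is a complete Tate $W(A)$-algebra, and the Teichm\"uller map extends multiplicatively to $B\to D_c$. A morphism $c'\to c$ maps $V_{c'}$ into $V_c$. By \ref{F4}, the module $\cE(c)$ is finite projective over $D_c$, and $\cE(c')=\cE(c)\otimes_{D_c}D_{c'}$.

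Fix $S$ over $\Spd(A)$. The pseudouniformizers that make it a chart are directed under divisibility, and they include $\varpi^{1/p^n}$ for any $\varpi$ and $n\gg0$. The corresponding $V_c$ therefore exhaust $\cY_S$, and
\begin{equation}\label{eq:H0}
H^0(\cE)=\varprojlim_c\cE(c).
\end{equation}

We will obtain charts by completing explicit rings.

\begin{lemma}\label{lem:chart}
Let $G$ be a perfect $A$-algebra and $\varpi\in G$ a non-zero divisor with $JG\subset\varpi G$. Let $\hat G$ be the $\varpi$-adic completion, $B=\hat G[1/\varpi]$, and $B^+$ the integral closure of $\hat G$ in $B$.
\begin{enumerate}[(1)]
\item The pair $c(G,\varpi)=(\Spa(B,B^+),\varpi)$ is a chart. Maps to $\Spa(B,B^+)$ from an affinoid perfectoid $\Spa(C,C^+)$ are the ring maps $G\to C^+$ sending $\varpi$ to a pseudouniformizer.
\item The $[\varpi]$-adic completion $D^0$ of $W(\hat G)\bigl[p/[\varpi]\bigr]$ is a ring of definition of $D_{c(G,\varpi)}$, and
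\[
D^0/[\varpi]=(G/\varpi)[X],\qquad X=p/[\varpi].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $\hat G$ is perfect and $\varpi$-torsion free, so $B$ is perfectoid by \ref{F2}. The universal property holds because $C^+$ is complete and integrally closed in $C$.

(2) If $b\in B$ is power-bounded, there is an $N$ with $\varpi^Nb^{p^n}\in\hat G$ for all $n$. Taking $p^n$-th roots with $p^n\ge N$ gives $\varpi b\in\hat G$. Hence $[\varpi]W(B^+)\subset W(\hat G)\subset W(B^+)$. By the definition of rational localization, the completion of $W(B^+)\bigl[p/[\varpi]\bigr]$ is a ring of definition. By these inclusions, so is $D^0$.

Teichm\"uller expansions show that $[\varpi]$ is a non-zero divisor in $W(\hat G)$ and that $p$ is one in $W(\hat G)/[\varpi]$. So $W(\hat G)[X]/([\varpi]X-p)$ has no $[\varpi]$-torsion, and it therefore equals $W(\hat G)\bigl[p/[\varpi]\bigr]$. Now reduce modulo $[\varpi]$.
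\end{proof}

Every chart is of this form, with $G=B^+$.

\subsection{A chart to which all charts map}

Put
\[
G_u=A\bigl[t^\rts,(a_1/t)^\rts,\dots,(a_r/t)^\rts\bigr]\subset A[t^{\pm\rts}],\qquad u=c(G_u,t).
\]

\begin{lemma}\label{lem:u}
\begin{enumerate}[(1)]
\item Let $c=(S,\varpi)$ be a chart and $s$ a pseudouniformizer dividing $\varpi$. There is a unique morphism $c\to u$ with $t\mapsto s$. In particular, every chart maps to $u$.
\item The Laurent polynomials, that is, the finite sums $\sum_k\lambda_k[t^k]$ with $\lambda_k\in W(A)$ and $k\in\ZZ[1/p]$, are dense in $D_u$.
\item The map $W(A)\to D_u$ is injective with closed image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $A[t^{\pm\rts}]\to B$ with $t\mapsto s$ sends $G_u$ into $B^+$, since $s\mid\varpi\mid a_i$. Apply Lemma~\ref{lem:chart}(1).

(2) Let $D^0\subset D_u$ be as in Lemma~\ref{lem:chart}(2). The ring $D^0/[t]=(G_u/t)[X]$ is generated by $X$ and the monomials $at^k$ that lie in $G_u$. These lift to the Laurent polynomials $p[t^{-1}]$ and $[a][t^k]$ in $D^0$. So every element of $D^0$ is a Laurent polynomial modulo $[t]D^0$. Iterate, and invert $[t]$.

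(3) As $W(A)$ is complete, it suffices to show that $D_u$ induces the $\fa$-adic topology on it. The ideal $\fa$ maps into $[t]D^0$, which gives continuity. For the converse, note first that
\begin{equation}\label{eq:J}
A\cap t^rG_u\subset J.
\end{equation}
Indeed, the degree zero part of $t^rG_u$ is spanned over $A$ by products $a_1^{k_1}\cdots a_r^{k_r}$ with all $k_i\ge0$ and $\sum k_i\ge r$, and then some $k_i\ge1$.

Given $n$, put $N=n+rp^n$, and suppose that $\lambda=\sum_j[x_j]p^j\in W(A)$ maps into $[t]^ND^0$. Completion does not change the quotient by $[t]^N$. So in $W(\hat G_u[1/t])$ we can write $\lambda$ as a finite sum $\sum_{i\ge0}[t]^{N-i}p^iw_i$ with $w_i\in W(\hat G_u)$. Modulo $p^n$, this is an element of $[t]^{rp^n}W(\hat G_u)$. Hence $x_j$ maps into $t^{rp^n}\hat G_u$ for $j<n$. It follows that $x_j^{1/p^n}$ lies in $t^rG_u$, and thus in $J$ by \eqref{eq:J}. Therefore $[x_j]=[x_j^{1/p^n}]^{p^n}\in\fa^n$ for $j<n$, and $\lambda\in\fa^n$.
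\end{proof}

By (1) and \eqref{eq:H0}, the map $H^0(\cE)\to\cE(u)$ is injective. We treat it as an inclusion.

\subsection{Annuli}

Let $c=(S,\varpi)$ be a chart. Call a pair $(\alpha,\beta)$ of pseudouniformizers \emph{admissible} for $c$ if $\beta\mid\alpha\mid\varpi$. For such a pair put
\[
G_{\alpha,\beta}=B^+\bigl[(s/\beta)^\rts,(\alpha/s)^\rts\bigr]\subset B[s^{\pm\rts}],\qquad c_{\alpha,\beta}=c(G_{\alpha,\beta},\varpi).
\]
This is a chart on the perfectoid annulus $|\alpha|\le|s|\le|\beta|$ over $S$. On it, $s$ is a pseudouniformizer dividing $\varpi$. So there are two morphisms
\[
c\longleftarrow c_{\alpha,\beta}\xrightarrow{\ q\ }u,
\]
namely the projection and the morphism $q$ given by $t\mapsto s$.

\begin{lemma}\label{lem:annulus}
Let $\cE$ be a $\cY$-bundle. Every element of $\cE(c_{\alpha,\beta})$ is uniquely a convergent sum
\[
\sum_{k\in\ZZ[1/p]}m_k\,[s^k],\qquad m_k\in\cE(c),
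\]
and each coefficient $m_k$ depends continuously on the element.
\end{lemma}

\begin{proof}
We have $\cE(c_{\alpha,\beta})=\cE(c)\otimes_{D_c}D_{c_{\alpha,\beta}}$, and $\cE(c)$ is a summand of a finite free module. So we may assume $\cE=\cO$.

Put $e_k=(s/\beta)^k$ for $k\ge0$ and $e_k=(s/\alpha)^k$ for $k\le0$. For $k,l\ge0$ we have
\[
(s/\beta)^k(\alpha/s)^l=(\alpha/\beta)^{\min(k,l)}e_{k-l},
\]
so the $e_k$ form a $B^+$-basis of $G_{\alpha,\beta}$. Let $D^0$ and $D'^0$ be the rings of Lemma~\ref{lem:chart}(2) for $B^+$ and for $G_{\alpha,\beta}$. Then $D'^0/[\varpi]=(G_{\alpha,\beta}/\varpi)[X]$ is free over $D^0/[\varpi]=(B^+/\varpi)[X]$ with basis $(e_k)$. Both rings are $[\varpi]$-adically complete and $[\varpi]$-torsion free. Hence $D'^0$ is the $[\varpi]$-adic completion of $\bigoplus_kD^0[e_k]$. Now invert $[\varpi]$, and note that $[e_k]$ is $[s^k]$ times a unit of $D_c$.
\end{proof}

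\section{The equivalence for bundles}\label{sec:eq}

\subsection{Laurent coefficients are global sections}

\begin{proposition}\label{prop:key}
For each $\cY$-bundle $\cE$ on $\Spd(A)$ and each $k\in\ZZ[1/p]$, there is an additive map
\[
\gamma_k\colon\cE(u)\longrightarrow H^0(\cE),
\]
natural in $\cE$ and continuous as a map to $\cE(u)$, with the following properties.
\begin{enumerate}[(1)]
\item For $h\in H^0(\cE)$, the element $\gamma_k(h[t^j])$ is $h$ if $j=k$ and is $0$ otherwise.
\item For $m\in\cE(u)$ we have $m=\sum_k\gamma_k(m)[t^k]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m\in\cE(u)$. For a chart $c=(S,\varpi)$ and an admissible pair $(\alpha,\beta)$, Lemma~\ref{lem:annulus} gives an expansion
\begin{equation}\label{eq:exp}
q^*m=\sum_km_k(c;\alpha,\beta)\,[s^k],\qquad m_k(c;\alpha,\beta)\in\cE(c).
\end{equation}
Let $f\colon c'\to c$ be a morphism, and let $(\alpha',\beta')$ be admissible for $c'$ with $f^*\beta\mid\beta'$ and $\alpha'\mid f^*\alpha$. Then $f^*$ and $s\mapsto s$ carry $G_{\alpha,\beta}$ into $G_{\alpha',\beta'}$. This defines a morphism $c'_{\alpha',\beta'}\to c_{\alpha,\beta}$ that lies over $f$ and commutes with the maps $q$. Pulling back \eqref{eq:exp} and using uniqueness of expansions, we get
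\begin{equation}\label{eq:comp}
f^*m_k(c;\alpha,\beta)=m_k(c';\alpha',\beta').
\end{equation}

We use this twice. First take $f=\id$ and $(\alpha,\beta)=(\varpi,\varpi^{1/p^n})$. Any admissible $(\alpha',\beta')$ satisfies the two divisibility conditions for $n\gg0$. So $m_k(c)=m_k(c;\alpha',\beta')$ does not depend on the pair. Next take any $f$ and $(\alpha',\beta')=(f^*\alpha,f^*\beta)$, which is admissible for $c'$. Then \eqref{eq:comp} reads $f^*m_k(c)=m_k(c')$. By \eqref{eq:H0}, the $m_k(c)$ form a global section, which we call $\gamma_k(m)$.

Additivity, naturality and continuity follow from Lemma~\ref{lem:annulus}. For (1), the pullback $q^*h$ of a global section equals the pullback of its value $h_c\in\cE(c)$ along the projection. So $q^*(h[t^j])=h_c[s^j]$.

For (2), take $c=u$ and $\alpha=\beta=t$. The substitution $s\mapsto t$ defines a morphism $u\to u_{t,t}$ that is a section of both the projection and $q$. Pull back \eqref{eq:exp} along it.
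\end{proof}

\subsection{The case of a perfect ring}\label{sec:perfect}

A finite projective $W(A)$-module $M$ defines a $\cY$-bundle $\widetilde M$ with $\widetilde M_S=M\otimes_{W(A)}\cO_{\cY_S}$.

\begin{theorem}\label{thm:perfect}
The functor $M\mapsto\widetilde M$ is an exact tensor equivalence from finite projective $W(A)$-modules to $\cY$-bundles on $\Spd(A)$.
\end{theorem}

\begin{proof}
The functor is clearly compatible with tensor products.

\emph{Full faithfulness.} By passing to direct summands of free modules, it suffices to show $H^0(\cO)=W(A)$. We use Lemma~\ref{lem:u}. Any $h\in H^0(\cO)\subset D_u$ is a limit of Laurent polynomials $h_i$. Then $h=\gamma_0(h)=\lim_i\gamma_0(h_i)$. Each $\gamma_0(h_i)$ lies in $W(A)$ by Proposition~\ref{prop:key}(1), and $W(A)$ is closed in $D_u$. So $h\in W(A)$.

\emph{Splitting.} Let $\pi\colon\cF\to\cE$ be a map of $\cY$-bundles such that $\cF(u)\to\cE(u)$ is surjective. We claim that $\pi$ has a section. Since $\cE(u)$ is projective, there is a $D_u$-linear section $\sigma\in(\cE^\vee\otimes\cF)(u)$. Then $\gamma_0(\sigma)$ is a map of $\cY$-bundles $\cE\to\cF$, and naturality gives
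\[
\pi\circ\gamma_0(\sigma)=\gamma_0(\pi\circ\sigma)=\gamma_0(\id_\cE)=\id_\cE.
\]

\emph{Essential surjectivity.} Let $\cE$ be a $\cY$-bundle, and let $L\subset\cE(u)$ be the $D_u$-span of $H^0(\cE)$. By Proposition~\ref{prop:key}(2), $L$ is dense. Write $\cE(u)\oplus N=D_u^n$. The dense submodule $L\oplus N$ contains the columns of a matrix congruent to $1$ modulo $[t]D^0$, where $D^0\subset D_u$ is the ring of definition from Lemma~\ref{lem:chart}. Such a matrix is invertible, so $L=\cE(u)$.

Thus finitely many global sections define a map $\cO^l\to\cE$ that is surjective on $u$. This map has a section, so $\cE$ is the image of an idempotent $e\in\End(\cO^l)$. By full faithfulness $e$ is a matrix over $W(A)$. Hence $\cE\cong\widetilde M$ for $M=eW(A)^l$.

\emph{Exactness.} A short exact sequence of $\cY$-bundles is exact on $u$ by \ref{F4}, so it splits. Short exact sequences of finite projective modules also split. An additive equivalence preserves and reflects split exact sequences.
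\end{proof}

\subsection{Passing to a general base}

We return to the ring $R^+$. For a map $x\colon S\to\Spd(R^+)$, write $T_x=B^{\sharp+}$. This $R^+$-algebra is integral perfectoid by \ref{F2}. It is $I$-complete by \ref{F5}, because a power of $I$ maps into the ideal generated by a pseudouniformizer. So $T_x\in\cP$, and $\Ainf(T_x)=W(B^+)$.

\begin{construction}\label{con}
To an $\OpP$-bundle $(M_T)_T$ we attach the $\cY$-bundle on $\Spd(R^+)$ whose value at $x\colon S\to\Spd(R^+)$ is $M_{T_x}\otimes_{W(B^+)}\cO_{\cY_S}$. This is the functor of \cite[Construction~4.7]{Gut}.
\end{construction}

\begin{lemma}\label{lem:formal}
Suppose that each $S\to\Spd(R^+)$ is assigned a category, compatibly with pullback. For $\cX$ over $\Spd(R^+)$, let $\cC(\cX)$ be the category of compatible families of objects indexed by the maps $S\to\cX$. Then restriction is an equivalence
\[
\cC(\Spd(R^+))\longrightarrow\varprojlim_{T\in\cP}\cC(\Spd(T)).
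\]
\end{lemma}

\begin{proof}
The identity of $T_x$ defines a lift $\tilde x\colon S\to\Spd(T_x)$ of $x$, functorially in $x$. A lift of $x$ to $\Spd(T)$ is the same as a morphism $T\to T_x$ in $\cP$, and it is the image of $\tilde x$ under $\Spd(T_x)\to\Spd(T)$. So for an object $(\cF_T)_T$ of the limit, the value of $\cF_T$ at any lift of $x$ is canonically $\cF_{T_x}(\tilde x)$. Hence $(\cF_T)_T\mapsto(\cF_{T_x}(\tilde x))_x$ is a quasi-inverse.
\end{proof}

\begin{theorem}\label{thm:main}
Construction~\ref{con} is an exact tensor equivalence from $\OpP$-bundles on $R^+$ to integral $\cY$-bundles on $\Spd(R^+)$.
\end{theorem}

\begin{proof}
Let $T\in\cP$. By Lemma~\ref{lem:tilt}, Theorem~\ref{thm:perfect} applies to $A=T^\flat$. It gives an exact tensor equivalence from finite projective $\Ainf(T)$-modules to $\cY$-bundles on $\Spd(T)$, compatible with base change in $T$. Take the limit over $\cP$ and compose with the quasi-inverse from Lemma~\ref{lem:formal}. The resulting tensor equivalence is Construction~\ref{con}.

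A complex of $\cY$-bundles on $\Spd(R^+)$ is short exact if and only if it is so on every $\Spd(T)$, since each $x$ lifts to $\Spd(T_x)$. This proves exactness.
\end{proof}

\section{Group and Frobenius structures}\label{sec:GF}

\subsection{The group}

Let $\cG$ be a flat affine group scheme of finite type over $\ZZ_p$. Let $\Rep(\cG)$ be the category of its representations on finite free $\ZZ_p$-modules. As in \cite[\S5]{Gut}, an object with \emph{$\cG$-structure} in one of our categories is an exact tensor functor from $\Rep(\cG)$ to that category. Composing such functors with the exact equivalence of Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:G}
The groupoid of $\cG$-$\OpP$-bundles on $R^+$ is equivalent to the groupoid of integral $\cG$-$\cY$-bundles on $\Spd(R^+)$. \qed
\end{corollary}

\subsection{Frobenius}

Write $\varphi$ for the Witt vector Frobenius and for the automorphism it induces on $\cY_S$. For $S\to\Spd(R^+)$, let $\xi\in W(B^+)$ cut out the untilt. For a vector bundle $\cE_S$ on $\cY_S$, let $\cE_S[1/\xi]=\varinjlim_n\xi^{-n}\cE_S$ be its sheaf of sections meromorphic along the Cartier divisor $V(\xi)$.

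\begin{definition}\label{def:F}
\begin{enumerate}[(1)]
\item A \emph{Breuil--Kisin--Fargues module} on $T\in\cP$ is a finite projective $\Ainf(T)$-module $M$ with an isomorphism $\Phi\colon(\varphi^*M)[1/d]\to M[1/d]$. A \emph{perfect-prismatic $F$-crystal} on $R^+$ is a compatible family of these, for $T\in\cP$.
\item A \emph{shtuka with fixed leg} on $\Spd(R^+)$ is a $\cY$-bundle $\cE$ with a compatible family of isomorphisms $\Phi_S\colon(\varphi^*\cE_S)[1/\xi]\to\cE_S[1/\xi]$. Equivalently, $\Phi_S$ is an isomorphism away from $V(\xi)$ which, together with its inverse, is meromorphic along $V(\xi)$.
\end{enumerate}
In both cases morphisms must commute with $\Phi$, and exactness refers to the underlying bundles.
\end{definition}

Over $\Spd(T)$ we can take $\xi$ to be the image of $d$, by \ref{F1}. The chart $u$ then provides a uniform bound on the order of poles.

\begin{lemma}\label{lem:poles}
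Let $T\in\cP$ and let $N$ be a finite projective $\Ainf(T)$-module. Then $N[1/d]$ maps bijectively to the set of compatible families of sections of $\widetilde N_S[1/d]$, for $S\to\Spd(T)$.
\end{lemma}

\begin{proof}
We use charts for $A=T^\flat$. Each $V_c$ is quasi-compact, and $d$ is a non-zero divisor on $\widetilde N(c)$ by \ref{F3}. So, as in \eqref{eq:H0}, a family of sections is a compatible family of elements $\sigma_c\in\widetilde N(c)[1/d]$. Choose $n$ with $d^n\sigma_u\in\widetilde N(u)$. Every $\sigma_c$ is a pullback of $\sigma_u$, so $d^n\sigma_c\in\widetilde N(c)$ for all $c$. Thus $d^n\sigma$ lies in $H^0(\widetilde N)$, which is $N$ by Theorem~\ref{thm:perfect}. This proves surjectivity. Injectivity follows from $N\subset\widetilde N(u)$.
\end{proof}

\begin{theorem}\label{thm:F}
Construction~\ref{con} induces an exact tensor equivalence from perfect-prismatic $F$-crystals on $R^+$ to shtukas with fixed leg on $\Spd(R^+)$. If $R^+$ is integral perfectoid, the source is the category of Breuil--Kisin--Fargues modules on $R^+$.
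\end{theorem}

\begin{proof}
Let $T\in\cP$. The functor $M\mapsto\widetilde M$ commutes with $\varphi^*$, since each map $\Ainf(T)\to W(B^+)$ commutes with $\varphi$. Apply Lemma~\ref{lem:poles} to $N=\Hom(M_1,M_2)$. It identifies maps $M_1[1/d]\to M_2[1/d]$ with compatible families of meromorphic maps $\widetilde M_1\to\widetilde M_2$, and this identification respects composition. So Frobenius structures on $M$ correspond to those on $\widetilde M$, and a morphism commutes with $\Phi$ on one side if and only if it does on the other.

Together with Theorem~\ref{thm:perfect}, this identifies Breuil--Kisin--Fargues modules on $T$ with shtukas with fixed leg on $\Spd(T)$. Take the limit over $\cP$ and apply Lemma~\ref{lem:formal} to shtukas. The equivalence respects tensor products, and it is exact by Theorem~\ref{thm:main}. The last assertion holds because an integral perfectoid $R^+$ is initial in $\cP$.
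\end{proof}

\subsection{Both structures at once}

Composing exact tensor functors out of $\Rep(\cG)$ with the equivalence of Theorem~\ref{thm:F} gives the remaining part of Theorem~\ref{thm:intro}.

\begin{corollary}
The groupoid of perfect-prismatic $\cG$-crystals on $R^+$ is equivalent to the groupoid of $\cG$-shtukas with fixed leg on $\Spd(R^+)$. \qed
\end{corollary}

\end{document}
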